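\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ug}{\underline{\mathfrak g}}
\newcommand{\uu}{\underline u}
\newcommand{\uq}{\underline q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short solution of the Dirichlet problem for fully non-linear elliptic equations on Hermitian manifolds}
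\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yuan's theorem that the Dirichlet problem for a concave elliptic equation on a compact Hermitian manifold is solvable if it has an admissible subsolution. The proof needs no growth condition on the operator and no condition on the Levi form of the boundary. Its main step bounds the double normal derivative by minimizing one function in a collar.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(\bar M,J,\omega)$ is a compact connected Hermitian manifold of complex dimension $n\ge2$, with interior $M$ and smooth nonempty boundary. Fix a smooth real $(1,1)$-form $\chi$ on $\bar M$ and put $\fg[u]=\chi+\sqrt{-1}\ddb u$. We study the problem
\begin{equation}\label{eq}
F(\fg[u]):=f(\lambda(\fg[u]))=\psi\ \text{ in }M,\qquad u=\varphi\ \text{ on }\partial M,
\end{equation}
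where $\lambda$ lists the eigenvalues with respect to $\omega$. The function $f$ is smooth and symmetric on an open symmetric convex cone $\Gamma\subsetneq\mathbb R^n$, which has vertex $0$ and contains the positive cone. We always assume that
\begin{equation}\label{str}
f_i:=\partial f/\partial\lambda_i>0\ \text{ for all }i,\qquad f\text{ is concave}.
\end{equation}
Earlier work also uses the conditions
\begin{gather}
\lim_{t\to\infty}f(t\lambda)>-\infty\quad\text{for all }\lambda\in\Gamma,\label{ray}\\
\lim_{t\to\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+t)=\sup_\Gamma f\quad\text{for all }\lambda\in\Gamma,\label{unb}\\
(-\kappa_1,\dots,-\kappa_{n-1})\in\overline{\Gamma}_\infty\quad\text{on }\partial M.\label{levi}
\end{gather}
Here the $\kappa_\alpha$ are the eigenvalues of the Levi form of $\partial M$, and $\Gamma_\infty$ is the projection of $\Gamma$ to $\mathbb R^{n-1}$.

The real theory goes back to Caffarelli--Nirenberg--Spruck \cite{CNS}, and Trudinger \cite{T} extended it to operators violating \eqref{unb}. The complex Monge--Amp\`ere equation was treated in \cite{CKNS,G98,GL} and the complex $k$-Hessian equation in \cite{CP}. Feng--Ge--Zheng \cite{FGZ} gave boundary estimates for general $f$ in terms of a gradient bound. Yuan \cite[Theorems 1.2, 1.3]{Y} solved \eqref{eq} assuming a subsolution, \eqref{ray}, and one of \eqref{unb}, \eqref{levi}. He later removed \eqref{ray} when \eqref{unb} holds; see the introduction of \cite{Y26}.

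The proof in \cite{Y} rests on a boundary estimate that is quadratic in the gradient. This is combined with Sz\'ekelyhidi's second order estimate and Liouville theorem \cite{Sz}, which extend \cite{HMW,DK}. Recently the Liouville theorem has been avoided by Chu--Liu \cite{CL} and Zhang--Zhang \cite{ZZ} for $k$-Hessian equations on K\"ahler manifolds, and by Guo--Song \cite{GS} for a class of concave equations on closed Hermitian manifolds. The proofs in \cite{CL,GS} use stability estimates, and the boundary case in \cite{CL} takes its second order estimate from \cite{CP}.

A function $w\in C^2(\bar M)$ is \emph{admissible} if $\lambda(\fg[w])\in\Gamma$ on $\bar M$. An admissible $\uu$ is a \emph{subsolution} if $F(\fg[\uu])\ge\psi$ on $\bar M$ and $\uu=\varphi$ on $\partial M$. It is \emph{strict} if $F(\fg[\uu])>\psi$ on $\bar M$. The problem is \emph{non-degenerate} if
\begin{equation}\label{nd}
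\delta_{\psi,f}:=\inf_M\psi-\sup_{\partial\Gamma}f>0,\qquad\text{where }\ \sup_{\partial\Gamma}f=\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{str} and \eqref{nd}. Let $\varphi\in C^{k+2,\alpha}(\partial M)$ and $\psi\in C^{k,\alpha}(\bar M)$, where $k\ge2$ and $0<\alpha<1$. If \eqref{eq} has an admissible subsolution in $C^{2,1}(\bar M)$, then it has a unique admissible solution $u\in C^{k+2,\alpha}(\bar M)$.
\end{theorem}

This contains both existence theorems of \cite{Y} just quoted, since none of \eqref{ray}--\eqref{levi} is assumed. It applies, for example, to Hessian quotient equations with arbitrary boundary. We have not found the statement in this generality in the literature. It rests on the following estimate.

\begin{theorem}\label{bdy}
Assume \eqref{str} and \eqref{nd}. Let $\uu\in C^2(\bar M)$ be an admissible subsolution and $u\in C^3(M)\cap C^2(\bar M)$ an admissible solution of \eqref{eq}. Then
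\[
\sup_{\partial M}|\ddb u|\le C\Big(1+\sup_M|\nabla u|^2\Big)
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\varphi\in C^4$ and $\psi\in C^2$;
\item[(b)] $\varphi\in C^4$, $\psi\in C^1$, and \eqref{unb} holds;
\item[(c)] $\varphi\in C^3$, $\psi\in C^1$, and \eqref{ray}, \eqref{levi} hold.
\end{enumerate}
The constant depends on $(\bar M,\omega,\chi)$, $f$, the indicated norms of $\varphi$ and $\psi$, $|\uu|_{C^2}$, and a compact subset of $\Gamma$ containing $\lambda(\fg[\uu])$. In cases (a) and (b) it also depends on $\delta_{\psi,f}^{-1}$.
\end{theorem}

Cases (b) and (c) correspond to \cite[Theorem 1.4]{Y}. That theorem lists only the $C^3$ norm of $\varphi$ in case (b), but Remark \ref{C3} shows that this norm does not suffice. Case (c) gives the degenerate result \cite[Theorem 1.6]{Y}, with \eqref{ray} kept as a hypothesis for the reason given in Remark \ref{rayrem}.

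\begin{corollary}\label{deg}
Assume \eqref{str}, \eqref{ray}, \eqref{levi} and $f\in C(\overline\Gamma)$. Let $\varphi\in C^{2,1}(\partial M)$ and $\psi\in C^{1,1}(\bar M)$, with $\delta_{\psi,f}=0$, admit a strict admissible subsolution in $C^{2,1}(\bar M)$. Then for small $\ve>0$ the problem with data $(\psi+\ve,\varphi)$ has an admissible solution $u_\ve$. As $\ve\to0$, $u_\ve$ converges in $C^{1,\alpha}(\bar M)$, for all $\alpha<1$, to a weak solution $u$ with $\Delta u\in L^\infty$ and $\lambda(\fg[u])\in\overline\Gamma$ almost everywhere.
\end{corollary}

We quote only linear elliptic theory, standard properties of symmetric functions of eigenvalues, and the Evans--Krylov estimate. No result of \cite{Y} is used, and the second order and gradient estimates are proved here rather than cited.

Section \ref{s2} fixes notation and describes the method and its sources. Section \ref{s3} contains two lemmas. Sections \ref{s4} and \ref{s5} prove Theorem \ref{bdy}, and Section \ref{s6} proves the existence results.

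\section{Notation and outline of the estimates}\label{s2}

Let $\cC$ be the set of Hermitian matrices with eigenvalues in $\Gamma$. The following facts are standard; see \cite{CNS} and \cite[Section 4]{Sz}. The set $\cC$ is an open convex cone on which $\tr A>0$. The function $F$ is smooth and concave on $\cC$, with positive definite derivative $(F^{i\bar j})$. If $A\in\cC$ and $0\ne P\ge0$, then $A+P\in\cC$ and $F(A+P)>F(A)$. At $A=\diag(\lambda_1,\dots,\lambda_n)$ we have $F^{i\bar j}=f_i\delta_{ij}$ and, for Hermitian $B$,
\begin{equation}\label{D2}
-D^2F(A)(B,B)\ge\sum_{\lambda_i\ne\lambda_j}\frac{f_j-f_i}{\lambda_i-\lambda_j}|B_{i\bar j}|^2,
\end{equation}
where every quotient is nonnegative. By \eqref{nd} and $\tr A>0$, for each $R$ the set
\begin{equation}\label{cpt}
\{A\in\cC:\ F(A)\ge\inf\psi,\ A\le RI\}\quad\text{is compact}.
\end{equation}

We cover $\bar M$ by finitely many holomorphic charts, smooth up to the boundary, and take local frames from fixed finite families. Extend $\varphi$ to $\bar M$ with comparable norms; the extension need not be admissible. In a unitary frame $e_1,\dots,e_n$ write $v_i=e_iv$ and $v_{i\bar j}=\ddb v(e_i,\bar e_j)$. Put $\fg=\fg[u]$, $\ug=\fg[\uu]$, $F^{i\bar j}=F^{i\bar j}(\fg)$, and
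\[
Lv=F^{i\bar j}v_{i\bar j},\qquad \cF=1+\sum_iF^{i\bar i},\qquad K=1+\sup_M|\nabla(u-\varphi)|.
\]
Constants are \emph{uniform}: they depend on the data allowed in the statement at hand, and never on $u$ or $K$. Concavity gives
\begin{equation}\label{conc}
F^{i\bar j}(B-\fg)_{i\bar j}\ge F(B)-\psi\qquad\text{for all }B\in\cC.
\end{equation}

Let $\sigma$ be the distance to $\partial M$. It is smooth on a collar $M_\delta=\{\sigma\le\delta\}$, where we set $\nu=\nabla\sigma$. A unitary frame on the collar is \emph{adapted} if $e_n=(\nu-\sqrt{-1}J\nu)/\sqrt2$. Greek indices run from $1$ to $n-1$. In an adapted frame
\begin{equation}\label{adapt}
e_\alpha\sigma=0,\qquad e_n\sigma=1/\sqrt2\qquad\text{throughout the collar}.
\end{equation}
We write $A'=(A_{\alpha\bar\beta})$ for the upper left block of a matrix $A$.

\subsubsection*{Double normal case}
On $\partial M$ the block $\fg'$ is determined by the normal slope of $u$, and the equation forces this slope to lie below a critical value $\tau$. We need a uniform gap between the two. We minimize $\tau+N\sigma-(u-\varphi)/\sigma$ over the collar. At the minimum point the whole matrix $\fg$ is bounded above, and \eqref{cpt} gives the gap. Barriers of critical slope and supporting planes come from \cite{CNS}, the use of an extremal point from \cite{T}, and the quotient by $\sigma$ from \cite{K}. This combination replaces the local barrier construction of \cite[Section 4]{Y}. Completing a square replaces the eigenvalue analysis of \cite[Section 3.2]{Y}.

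\subsubsection*{Tangential-normal case}
We use a barrier of the type in \cite{G98}, scaled by $K$ as in \cite{CP,Y}. By \eqref{adapt}, the bracket of an adapted frame with a field tangent to the level sets of $\sigma$ is again tangent to them. As a result the term $\sum f_i|\lambda_i|$, which has to be absorbed in \cite{G14,Y}, never appears. One use of \eqref{conc} replaces the usual division into two cases.

\subsubsection*{Interior and gradient estimates}
The interior estimate is the argument of \cite{HMW,Sz}, shortened by a strict subsolution and by special coordinates in the spirit of \cite{GL}. The gradient bound follows the plan of Chu--Liu \cite{CL}, which is to interpolate with a modulus of continuity. The logarithmic penalty is theirs, and they take the affine holomorphic comparison map from Cheng--Xu \cite{CX}. Here the subsolution lets the maximum principle take the place of their stability theorem.

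\section{Two lemmas}\label{s3}

\subsection{Matrices with a prescribed block}

Define
\[
\cE=\{(A',y):A\in\cC,\ y<F(A)\},\qquad \cE_0=\{A':A\in\cC\}.
\]
These are projections of open convex sets, so they are open and convex. They are invariant under conjugation by $U(n-1)$. Increasing $A_{n\bar n}$ increases $F$ strictly, so
\begin{equation}\label{inE}
(A',y)\in\cE\quad\text{whenever }A\in\cC\text{ and }y\le F(A).
\end{equation}

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(i)] If $A\in\cC$ and $(A',F(A))$ lies in a compact set $\mathcal K\subset\cE$, then $A_{n\bar n}\le C_{\mathcal K}(1+\sum_\alpha|A_{\alpha\bar n}|^2)$.
\item[(ii)] If \eqref{unb} holds, then $\cE=\cE_0\times(-\infty,\sup_\Gamma f)$.
\item[(iii)] If \eqref{ray} holds, then $\cE+(\overline{\cE_0}\times\{0\})\subset\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completing the square shows that a Hermitian matrix $D$ satisfies
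\begin{equation}\label{schur}
D\ge0\qquad\text{if }\ D'\ge\ve I\ \text{ and }\ \ve D_{n\bar n}\ge\sum_\alpha|D_{\alpha\bar n}|^2\quad(\ve>0).
\end{equation}

(i) Write a point of $\mathcal K$ as $(B',y)$ with $B\in\cC$ and $y<F(B)$. Choose $\ve>0$ with $B-2\ve I\in\cC$ and $F(B-2\ve I)>y+\ve$. Suppose $(A',F(A))$ is within $\ve$ of $(B',y)$. Then $D=A-(B-2\ve I)$ has $D'\ge\ve I$. We cannot have $D\ge0$, because $F(A)<F(B-2\ve I)$. Hence $\ve D_{n\bar n}<\sum|D_{\alpha\bar n}|^2$, which is the required bound near $(B',y)$. Finitely many such neighbourhoods cover $\mathcal K$.

(ii) Let $A\in\cC$ and choose $\ve$ with $A-\ve I\in\cC$. By \eqref{schur}, $\diag(A',R)\ge A-\ve I$ for large $R$. So $\diag(A',R)\in\cC$, and $F(\diag(A',R))\to\sup f$ as $R\to\infty$.

(iii) Let $A,B\in\cC$. The concave function $s\mapsto F(A+sB)$ is at least $\frac12F(2A)+\frac12F(2sB)$, which is bounded below as $s\to\infty$. It is therefore nondecreasing, and so $\cE+(\cE_0\times\{0\})\subset\cE$. Since $\cE$ is open, we may replace $\cE_0$ by its closure.
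\end{proof}

\subsection{Differentiating the equation}

\begin{lemma}\label{boch}
Let $e_i$ be a local unitary frame. Let $X_1,\dots,X_m$ be smooth, pointwise independent real vector fields whose complex span contains every $[e_i,X_a]$. Put
\[
Y_a=X_a(u-\varphi),\qquad W=\sum_aY_a^2,\qquad E=\sum_aF^{i\bar j}(e_iY_a)(\bar e_jY_a).
\]
Then, with $C$ depending on the frames, $\chi$, $|\varphi|_{C^3}$ and $|\psi|_{C^1}$,
\[
|LY_a|\le C\big(K\cF+\sqrt{\cF E}\big),\qquad LW\ge E-CK^2\cF.
\]
\end{lemma}

\begin{proof}
Let $\tilde u=u-\varphi$. Applying $X_a$ to the equation gives $F^{i\bar j}X_a(\tilde u_{i\bar j})=O(\cF)$. The operator $v\mapsto v_{i\bar j}$ is $e_i\bar e_j$ plus a vector field. Writing $[e_i,X_a]=\sum_b c_{ia}^bX_b$, we get
\begin{align*}
(Y_a)_{i\bar j}-X_a(\tilde u_{i\bar j})&=e_i[\bar e_j,X_a]\tilde u+\bar e_j[e_i,X_a]\tilde u+O(K)\\
&=\sum_b\big(\overline{c_{ja}^b}\,e_iY_b+c_{ia}^b\,\bar e_jY_b\big)+O(K).
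\end{align*}
Contract with $F^{i\bar j}$ and use the Cauchy--Schwarz inequality for this positive form. This proves the first bound. The second follows from $LW=2E+2\sum Y_aLY_a$ and $|Y_a|\le CK$.
\end{proof}

\section{Boundary estimate: the double normal derivative}\label{s4}

\begin{proposition}\label{nn}
In each case of Theorem \ref{bdy}, in an adapted frame on $\partial M$,
\[
|\fg'|\le C,\qquad \fg_{n\bar n}\le C\Big(1+\sum_\alpha|\fg_{\alpha\bar n}|^2\Big).
\]
\end{proposition}

\subsection{Preliminaries}

Let $\bar u$ solve $\Delta\bar u+\tr_\omega\chi=0$ with $\bar u=\varphi$ on $\partial M$, where $\Delta v=\sum v_{i\bar i}$. We have $L(\uu-u)\ge0$ by \eqref{conc}, and $\Delta(u-\bar u)=\tr\fg>0$. The maximum principle gives $\uu\le u\le\bar u$. So for a uniform $T$,
\begin{equation}\label{C0}
-T\le\uq\le q\le T,\qquad\text{where }\ q=\frac{u-\varphi}{\sigma},\quad\uq=\frac{\uu-\varphi}{\sigma}.
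\end{equation}
Both quotients extend continuously to $\partial M$, where they equal $\nu(u-\varphi)$ and $\nu(\uu-\varphi)$. Moreover $\uq$ is uniformly Lipschitz on the collar, since $\uu-\varphi$ is bounded in $C^2$.

In an adapted frame let $S=(\sigma_{\alpha\bar\beta})$. Its eigenvalues on $\partial M$ are the $-\kappa_\alpha$. For $x\in M_\delta$ and $s\in\mathbb R$ define
\[
\Pi(x,s)=\big(\fg[\varphi]'(x)+sS(x),\ \psi(x)\big).
\]
A $C^2$ function $v$ vanishing on $\partial M$ satisfies $v_{\alpha\bar\beta}=(\nu v)\sigma_{\alpha\bar\beta}$ there. Therefore
\begin{equation}\label{tang}
(\fg',\psi)=\Pi(\cdot,q),\qquad(\ug',\psi)=\Pi(\cdot,\uq)\qquad\text{on }\partial M.
\end{equation}
In particular $|\fg'|\le C$ on $\partial M$.

Let $d$ be the Euclidean distance to the complement of $\cE$. It is concave on $\overline\cE$, and its values below do not depend on the adapted frame. By Lemma \ref{alg}(i), Proposition \ref{nn} follows once we find a uniform $c>0$ with
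\begin{equation}\label{goal}
d(\fg',\psi)\ge c\qquad\text{on }\partial M.
\end{equation}
If $\cE$ is the whole space, there is nothing to prove. Otherwise, \eqref{inE} and compactness give a uniform positive lower bound for $d(\ug',\psi)$ on $\partial M$. The map $x\mapsto\Pi(x,\uq(x))$ is uniformly Lipschitz. So, after decreasing $\delta$ by a uniform amount, there is a uniform $c_0$ with
\begin{equation}\label{c0}
d\big(\Pi(x,\uq(x))\big)\ge c_0>0\qquad\text{on }M_\delta.
\end{equation}

\subsection{The gap below the critical slope}

Define the critical slope
\[
\tau(x)=\sup\{s:\Pi(x,s)\in\cE\}\in(\uq(x),+\infty],\qquad x\in M_\delta.
\]
It is lower semicontinuous because $\cE$ is open.

\begin{lemma}\label{gap}
In cases (a) and (b) there is a uniform $\ve\in(0,1]$ such that $q+\ve\le\tau$ on $\partial M$.
\end{lemma}

\begin{proof}
Let $N\ge1+(2T+2)/\delta$ be a constant to be fixed, and put
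\[
m=\min_{M_\delta}\,(\tau+N\sigma-q).
\]
It suffices to bound $m$ below by a uniform positive constant, so assume $m<1$. Let $x_0$ be a minimum point. By \eqref{C0} and $\tau>\uq$,
\[
m\ge-2T,\qquad |\tau(x_0)|\le T+1,\qquad N\sigma(x_0)\le2T+1.
\]
Thus $\sigma(x_0)<\delta$. The point $x_0$ may lie on $\partial M$. Below, $C$ and the $O$-terms are independent of $N$.

\emph{A smooth majorant of $\tau$.} Fix an adapted frame near $x_0$. The point $\Pi(x_0,\tau(x_0))$ lies on $\partial\cE$. Choose an affine function $\ell$ with unit gradient that vanishes there and is positive on $\cE$. Then $\ell\ge d$ on $\cE$. In case (b) we take $\ell$ independent of the last variable, as Lemma \ref{alg}(ii) and $\psi<\sup f$ allow. Write
\[
\ell(\Pi(x,s))=a(x)-s\,b(x).
\]
In both cases $a$ and $b$ are uniformly bounded in $C^2$. By \eqref{c0}, $b\,(\tau-\uq)\ge c_0$ at $x_0$, so
\[
b(x_0)\ge c_0/(2T+1).
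\]
Hence $h=a/b$ is defined near $x_0$, and its derivatives up to order two at $x_0$ are bounded by $C$. Since $\ell>0$ on $\cE$, we have $\tau\le h$ near $x_0$, with equality at $x_0$.

\emph{Comparison at $x_0$.} Put $w=\varphi+\sigma(h+N\sigma-m)$. Then
\[
w-u=\sigma\,(h+N\sigma-q-m).
\]
The second factor is continuous, nonnegative near $x_0$, and zero at $x_0$. So $w-u\ge0$ near $x_0$, and $w-u$ vanishes at $x_0$ together with its gradient. Its Hessian at $x_0$ is therefore nonnegative. This is also true if $x_0\in\partial M$, since a quadratic form that is nonnegative on a half-space is nonnegative. Thus $B=\fg[w](x_0)$ satisfies
\[
\fg(x_0)\le B\le CN\,I.
\]
So $B\in\cC$ and $F(B)\ge\psi(x_0)$, and $B$ lies in the compact set \eqref{cpt} with $R=CN$. By \eqref{inE} and compactness, $d(B',\psi(x_0))\ge\ve_N$, where $\ve_N>0$ depends only on $N$ and the data.

On the other hand, $e_\alpha\sigma=0$ gives, at $x_0$,
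\[
B'=\fg[\varphi]'+(h+2N\sigma-m)S+\sigma\,(h_{\alpha\bar\beta}).
\]
Using $a=hb$, we obtain at $x_0$
\[
\ve_N\le\ell(B',\psi)=b\,(m-2N\sigma)+O(\sigma).
\]
Fix a uniform $N$ so large that $2Nb\sigma$ absorbs the $O(\sigma)$ term. Then $m\ge\ve_N/b(x_0)\ge\ve_N/C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nn}]
Consider cases (a) and (b), and let $x\in\partial M$. By Lemma \ref{gap}, $\Pi(x,q+\ve)\in\overline\cE$. The point $\Pi(x,q)$ is a convex combination of this point and $\Pi(x,\uq)$, in which the latter has weight at least $\ve/(2T+1)$. Concavity of $d$ and \eqref{c0} give \eqref{goal}.

In case (c) we have $\fg'=\ug'+(q-\uq)S$ on $\partial M$, and $(q-\uq)S\in\overline{\cE_0}$ by \eqref{levi}. Lemma \ref{alg}(iii) gives $d(\fg',\psi)\ge d(\ug',\psi)\ge c_0$. This case does not use $\delta_{\psi,f}$.
\end{proof}

\begin{remark}\label{C3}
In case (b) the norm $|\varphi|_{C^4}$ cannot be replaced by $|\varphi|_{C^3}$. The following example is in the spirit of Wang \cite{W}. Let $\rho=x_1^2+(x_2-1)^2-1$ and $M=\{\rho<0\}\subset\mathbb C^2/\sqrt{-1}\,\mathbb Z^2$, where $x_j=\operatorname{Re}z_j$. Take the flat metric, $\chi=0$ and $f=\log\lambda_1+\log\lambda_2$. The convex functions
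\[
u_\ve=\tfrac23(x_1^2+x_2+\ve)^{3/2}
\]
have $\det D_x^2u_\ve=1$, so they solve the equation with one constant $\psi$. Their gradients are uniformly bounded. On the circle $\rho=0$, the function $x_1^2+x_2$ vanishes only at $0$, where it has a nondegenerate minimum. So the boundary values are uniformly bounded in $C^3$. Extending them and adding a fixed large multiple of $\rho$ gives subsolutions with uniform bounds. Yet $\partial_{x_2}^2u_\ve(0)=\frac12\ve^{-1/2}$ is unbounded. The proof of \cite[Lemma 4.7]{Y} also uses four derivatives, since it expands $\uu_{i\bar j}$ with an $O(|z|^2)$ remainder. Theorem \ref{main} is unaffected, because there $\varphi\in C^4$.
\end{remark}

\section{Boundary estimate: the tangential-normal derivatives}\label{s5}

\begin{proposition}\label{mixed}
In each case of Theorem \ref{bdy}, $|\fg_{\alpha\bar n}|\le CK$ on $\partial M$ in an adapted frame. The constant does not depend on $\delta_{\psi,f}$.
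\end{proposition}

\begin{proof}
Let $P=(2\sigma_i\sigma_{\bar j})=\diag(0,\dots,0,1)$. Since $F(\ug+P)>F(\ug)$, compactness gives a uniform $\theta>0$ with $\ug+P-2\theta I\in\cC$ and $F(\ug+P-2\theta I)\ge\psi+\theta$ on the collar. Choose $t\in(0,\delta)$ such that $-\theta I\le t(\sigma_{i\bar j})\le\theta I$, and put
\[
v=u-\uu+t\sigma-\sigma^2.
\]
On $M_t$ we have $v\ge0$ and, by \eqref{conc},
\[
Lv=F^{i\bar j}(\fg-\ug-P)_{i\bar j}+(t-2\sigma)L\sigma\le-\theta\cF.
\]
Fix $p\in\partial M$, coordinates $z$ centred at $p$, and a uniform $r$ with $\Omega=M\cap\{|z|<r\}\subset M_t$. For a large uniform $B$, the function $\Psi=|z|^2+Bv$ satisfies $\Psi\ge|z|^2$ and $L\Psi\le-\cF$ in $\Omega$. Also $\Psi(p)=0$, and $\nu\Psi(p)\le C$ by \eqref{C0}.

Let $X_1,\dots,X_{2n-1}$ be a real frame of $\ker d\sigma$ near $p$. By \eqref{adapt},
\[
[e_i,X_a]\sigma=e_i(X_a\sigma)-X_a(e_i\sigma)=0,
\]
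so Lemma \ref{boch} applies. It shows that $Z=\pm Y_a+W/K$ satisfies
\[
LZ\ge E/K-C\sqrt{\cF E}-CK\cF\ge-C'K\cF.
\]
Moreover $|Z|\le CK$ in $\Omega$, and $Z=0$ on $\partial M$ because every $Y_a$ vanishes there. The maximum principle gives $Z\le CK\Psi$ in $\Omega$, with equality at $p$. Since $\nabla W(p)=0$, it follows that $|\nu Y_a(p)|\le CK$. The tangential derivatives of $Y_a$ vanish at $p$, so $|\nabla Y_a(p)|\le CK$. Finally, $e_\alpha(u-\varphi)$ is a combination of the $Y_a$ with smooth coefficients. Hence $|\fg_{\alpha\bar n}(p)|\le CK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdy}]
Propositions \ref{nn} and \ref{mixed} give $\fg_{n\bar n}\le CK^2$ and bound all the other entries of $\fg$. The lower bound for $\fg_{n\bar n}$ follows from $\tr\fg>0$.
\end{proof}

\section{Existence of solutions}\label{s6}

In Sections \ref{s61} and \ref{s62}, $u\in C^4(M)\cap C^2(\bar M)$ is an admissible solution, $\psi\in C^2(\bar M)$, and the subsolution is strict. Fix $\theta>0$ with
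\begin{equation}\label{strict}
\ug-\theta I\in\cC,\qquad F(\ug-\theta I)\ge\psi+\theta\qquad\text{on }\bar M.
\end{equation}
By \eqref{conc}, $L(\uu-u)\ge\theta\cF$. Constants now depend on $(\bar M,\omega,\chi)$, $\theta$, $|\varphi|_{C^3}$, $|\psi|_{C^2}$ and $|\uu|_{C^2}$, but not on $\delta_{\psi,f}$.

\subsection{The interior second order estimate}\label{s61}

\begin{proposition}\label{int}
We have $\sup_M|\ddb u|\le C(K^2+\sup_{\partial M}|\ddb u|)$.
\end{proposition}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\fg$. As $\tr\fg>0$, we have $|\fg|\le C\lambda_1$. Use Lemma \ref{boch} with an orthonormal frame of $TM$, so that $W=|\nabla(u-\varphi)|^2\le K^2$. Let $\Lambda\ge1+2\sup(u-\uu)$ be a constant to be fixed, and set
\[
G=\log\lambda_1+\frac{W}{24K^2}+v^2,\qquad v=\Lambda+\uu-u\in[\Lambda/2,\Lambda],\qquad\mu=\frac1{18\Lambda^2}.
\]
The last two terms of $G$ are bounded. So it suffices to prove $\lambda_1\le CK^2$ at a maximum point $p$ of $G$, assuming that $p\in M$ and $\lambda_1(p)\ge1/\mu$. Until $\Lambda$ is fixed, $C$ is independent of it.

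Choose holomorphic coordinates centred at $p$ in which the metric is $g_{i\bar j}(p)=\delta_{ij}$ and $\fg(p)=\diag(\lambda_1,\dots,\lambda_n)$. We can also arrange that $\partial_1g_{j\bar k}(p)=0$ for all $j,k$. To do so, substitute $z^k+\frac12c^k_{ij}z^iz^j$ for $z^k$, with $c^k_{1j}=c^k_{j1}=-\partial_1g_{j\bar k}(p)$ and the other $c^k_{ij}$ zero. These changes have bounded coefficients. In the rest of the proof, indices refer to these coordinates.

Along the $z^1$-axis we have $g=I+O(|z^1|^2)$. Apply $\partial_1\partial_{\bar1}$ to the equation $F(g^{-1/2}\fg g^{-1/2})=\psi$. Using \eqref{D2} for the derivatives of $\fg$ in $\operatorname{Re}z^1$ and $\operatorname{Im}z^1$, we get at $p$
\[
\sum_if_i\,\partial_1\partial_{\bar1}\fg_{i\bar i}\ge\sum_{\lambda_i<\lambda_1}\frac{f_i-f_1}{\lambda_1-\lambda_i}|\partial_1\fg_{i\bar1}|^2-C\lambda_1\cF.
\]
Partial derivatives of $u$ commute. So $\partial_1\partial_{\bar1}\fg_{i\bar i}=\partial_i\partial_{\bar i}\fg_{1\bar1}+O(1)$ and $\partial_1\fg_{i\bar1}=\lambda_1\rho_i+O(1)$, where $\rho_i=\partial_i\log\fg_{1\bar1}$. Let
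\[
\mathcal I=\{i:\ f_1\le\mu f_i,\ \lambda_i\ge-\mu\lambda_1\}.
\]
For $i\in\mathcal I$ we have $\lambda_i<\lambda_1$ and
\[
\frac{(f_i-f_1)\lambda_1}{\lambda_1-\lambda_i}\ge(1-2\mu)f_i,\qquad \frac{|\partial_1\fg_{i\bar1}|^2}{\lambda_1^2}\ge(1-\mu)|\rho_i|^2-C,
\]
the latter because $\lambda_1\ge1/\mu$. Since $L\log\fg_{1\bar1}=L\fg_{1\bar1}/\lambda_1-\sum f_i|\rho_i|^2$, it follows that
\begin{equation}\label{Llog}
L\log\frac{\fg_{1\bar1}}{g_{1\bar1}}\ge-3\mu\sum_{i\in\mathcal I}f_i|\rho_i|^2-\sum_{i\notin\mathcal I}f_i|\rho_i|^2-C\cF.
\end{equation}

Replace $\lambda_1$ in $G$ by $\fg_{1\bar1}/g_{1\bar1}\le\lambda_1$. The resulting $C^2$ function $\tilde G$ still has a local maximum at $p$. From $\partial_i\tilde G(p)=0$ we get
\[
|\rho_i|^2\le C+\frac{|W_i|^2}{192K^4}+12\Lambda^2|v_i|^2.
\]
We also have
\[
\sum f_i|W_i|^2\le4K^2E,\qquad LW\ge E-CK^2\cF,\qquad L(v^2)\ge\Lambda\theta\cF+2\sum f_i|v_i|^2.
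\]
Combining these with \eqref{Llog} and $36\mu\Lambda^2=2$ gives
\[
0\ge L\tilde G\ge(\Lambda\theta-C)\cF+\frac{E}{48K^2}-12\Lambda^2\sum_{i\notin\mathcal I}f_i|v_i|^2.
\]

Let $Q=\sum f_i\lambda_i^2$. Expanding $\partial_{\bar i}$ in the frame $X_a$ shows that $|\lambda_i|\le C\sum_a|\partial_iY_a|+CK$. Hence $Q\le CE+CK^2\cF$. If $i\notin\mathcal I$, then $f_i<f_1/\mu$ or $|\lambda_i|>\mu\lambda_1$, and in both cases $f_i\le Q/(\mu\lambda_1)^2$. As $|v_i|\le CK$, we arrive at
\[
0\ge(\Lambda\theta-C)\cF+Q\Big(\frac1{CK^2}-\frac{C\Lambda^2K^2}{\mu^2\lambda_1^2}\Big).
\]
Fix $\Lambda$ with $\Lambda\theta>C$. Then the last bracket is negative, which gives $\lambda_1\le CK^2$.
\end{proof}

\subsection{The gradient estimate}\label{s62}

Fix a smooth embedding $\iota$ of $\bar M$ in a Euclidean space, and write $|x-y|$ for $|\iota(x)-\iota(y)|$. This is comparable to the Riemannian distance.

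\begin{lemma}\label{mod}
For each $\ve\in(0,1)$ there is $r>0$, depending only on $\ve$ and the data, such that $|u(x)-u(y)|\le C\ve$ whenever $|x-y|\le r$. The constant $C$ is independent of $\ve$.
\end{lemma}

\begin{proof}
Let $c\in(0,\ve)$ be small, to be fixed. Using the bound \eqref{C0}, choose $r$ with $c\log(1+c^2/r^2)\ge\osc u$. On $\bar M\times\bar M$ consider
\[
H(x,y)=(1-\ve)u(y)+\ve\uu(y)-u(x)-c\log\big(1+|x-y|^2/r^2\big).
\]
Since $u-\uu$ is bounded, it suffices to show that $H\le C\ve$. Suppose $H$ has a positive maximum at $(x_0,y_0)$. As $\uu\le u$, the choice of $r$ gives $s:=|x_0-y_0|<c$. If one of the two points is on $\partial M$, both are within $Cc$ of $\partial M$. Then \eqref{C0} gives $H(x_0,y_0)\le Cc$, as required.

Suppose both points are interior. For small $c$ they lie in one of the fixed charts. Choose a complex matrix $U=I+O(s)$ that is an isometry from $g(x_0)$ to $g(y_0)$, and put $\Phi(z)=y_0+U(z-x_0)$. The map $\xi=\iota\circ\Phi-\iota$ has $|\xi(x_0)|=s$, and its first and second derivatives at $x_0$ are $O(s)$. So the Hessian of $\log(r^2+|\xi|^2)$ at $x_0$ is bounded independently of $r$ and $s$. Also $\Phi^*\chi-\chi=O(s)$ at $x_0$.

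The function $H(z,\Phi(z))$ has a local maximum at $x_0$, and $\Phi$ is holomorphic. Hence, in unitary frames at $x_0$ and $y_0$ that correspond under $U$,
\[
(1-\ve)\fg(y_0)+\ve\ug(y_0)-Cc\,I\le\fg(x_0).
\]
Enlarge $C$ so that also $|\psi(x_0)-\psi(y_0)|\le Cc$, and fix $c$ with $Cc<\ve\theta$. Monotonicity, concavity and \eqref{strict} now give
\[
\psi(x_0)\ge F\big((1-\ve)\fg(y_0)+\ve(\ug(y_0)-\theta I)\big)\ge\psi(y_0)+\ve\theta,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{C1}
In each case of Theorem \ref{bdy}, $|u|_{C^1(\bar M)}+\sup_M|\ddb u|\le C$, where $C$ now also depends on the constant of that theorem.
\end{proposition}

\begin{proof}
Let $\tilde u=u-\varphi$, which vanishes on $\partial M$. Theorem \ref{bdy} and Proposition \ref{int} give $|\ddb u|\le CK^2$, and so $|\Delta\tilde u|\le C_1K^2$. Rescale the interior and boundary $W^{2,p}$ estimates \cite[Theorems 9.11, 9.13]{GT}, with $p>2n$. For all $x\in\bar M$ and small $\rho$ they give
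\[
|\nabla\tilde u(x)|\le C_2\Big(\rho^{-1}\osc_{B_\rho(x)}\tilde u+\rho\sup_M|\Delta\tilde u|\Big),
\]
where $B_\rho(x)$ is the ball in $\bar M$. If $K$ is large we may take $\rho=1/(2C_1C_2K)$, and then
\[
K-1\le2C_1C_2^2K\sup_x\osc_{B_\rho(x)}\tilde u+K/2.
\]
By Lemma \ref{mod}, the first term on the right is at most $K/4$ once $K$ exceeds a uniform constant. This forces $K\le4$. So $K$ is uniformly bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the Evans--Krylov estimate in the following form, due to Safonov \cite{Sa}; see also \cite{E,K,SS}. Let $\Omega$ be a smooth Euclidean domain and $B_1$ a ball. Suppose $u\in C^2(\overline{\Omega\cap B_1})$ solves
\[
\inf_\beta\{a_\beta^{pq}(x)u_{pq}+c_\beta(x)\}=0\ \text{ in }\Omega\cap B_1,\qquad u=\varphi\in C^3\ \text{ on }\partial\Omega\cap B_1,
\]
where the $a_\beta$ are uniformly elliptic and $a_\beta,c_\beta$ are uniformly bounded in $C^{0,1}$. Then, for some $\gamma\in(0,1)$, the $C^{2,\gamma}$ norm of $u$ on $\Omega\cap B_{1/2}$ is bounded in terms of $\sup|u|$ and these data.

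Under Proposition \ref{C1}, $\fg$ takes values in a fixed compact set $\mathcal K\subset\cC$, by \eqref{cpt}. Concavity lets us write the equation as
\[
\min_{B\in\mathcal K}\{F(B)+F^{i\bar j}(B)(\fg-B)_{i\bar j}\}=\psi,
\]
which has the above form in each chart. So $|u|_{C^{2,\gamma}(\bar M)}\le C$. For data as in Theorem \ref{main}, Schauder theory then gives
\begin{equation}\label{final}
|u|_{C^{k+2,\alpha}(\bar M)}\le C,
\end{equation}
provided the subsolution is strict.

We may assume that $\uu$ is strict and lies in $C^{k+2,\alpha}(\bar M)$. Indeed, $F^{i\bar j}(\ug)$ is Lipschitz, so there is $h\in C^{2,\alpha}(\bar M)$ with $F^{i\bar j}(\ug)h_{i\bar j}=1$ and $h=0$ on $\partial M$. Then $F(\fg[\uu+sh])=F(\ug)+s+O(s^2)$, so $\uu+sh$ is a strict admissible subsolution for small $s>0$. Next let $v=\uu+sh-\varphi$. Approximate $\Delta v$ in $C^{\alpha/2}$ by smooth functions and solve the Poisson equation with zero boundary values. This gives smooth $v_j\to v$ in $C^2(\bar M)$ that vanish on $\partial M$. Replace $\uu$ by $\varphi+v_j$ for a large $j$.

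Now consider \eqref{eq} with right-hand side $\psi_t=t\psi+(1-t)F(\ug)\ge\psi$, for $0\le t\le1$. Let $\mathcal T$ be the set of $t$ for which it has an admissible solution in $C^{k+2,\alpha}(\bar M)$. Then $0\in\mathcal T$, and $\mathcal T$ is open by the implicit function theorem. So $[0,t_0]\subset\mathcal T$ for some $t_0>0$. For $t\ge t_0$, conditions \eqref{nd} and \eqref{strict} hold uniformly in $t$. Thus \eqref{final} holds uniformly, by case (a) of Theorem \ref{bdy}, and $\fg$ stays in a compact subset of $\cC$. Hence $\mathcal T$ is closed and $1\in\mathcal T$. Uniqueness follows from \eqref{conc} and the maximum principle. \qed

\subsection{Proof of Corollary \ref{deg}}

Take smooth $\uu_j\to\uu$ in $C^2$, bounded in $C^3$, and smooth $\psi_j\to\psi$ uniformly, bounded in $C^2$. For small $\ve$ and large $j$, the problem with data $(\psi_j+\ve,\uu_j|_{\partial M})$ is non-degenerate, and $\uu_j$ satisfies \eqref{strict} with a fixed $\theta$. Theorem \ref{main} solves it. Proposition \ref{C1}, in case (c), bounds the $C^1$ norm and the complex Hessian of the solution independently of $j$ and $\ve$.

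For fixed $\ve$, the $C^{2,\gamma}$ estimate lets us pass to the limit $j\to\infty$ and obtain $u_\ve$. These functions are monotone in $\ve$ by comparison, and bounded in every $W^{2,p}$, $p<\infty$. So they converge in every $C^{1,\alpha}$ to a function $u$, and $\fg[u_\ve]\to\fg[u]$ weakly. The bound on $\Delta u$ passes to the limit. So does the condition $\fg\in\overline\cC$, because $\overline\cC$ is closed and convex. \qed

\begin{remark}\label{rayrem}
In \cite[Lemma 6.3]{Y}, condition \eqref{ray} is deduced from \eqref{str} and $f\in C(\overline\Gamma)$. This is valid if $f$ is constant on $\partial\Gamma$, since $f$ is then bounded below. It fails in general, as $f=-e^{-\lambda_1}-e^{-\lambda_2}$ on $\{\lambda_1+\lambda_2>0\}$ shows along the ray through $(2,-1)$. We make no claim about the degenerate problem without \eqref{ray}.
\end{remark}

\end{document}
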